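# Exponentially Many Stable Chimera States in Wheel Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Chimera states in wheel networks of chaotic oscillators with pairwise and higher-order interactions have so far been identified by simulation. We prove that they exist as attractors of the modified Rössler wheel, at the standard chaotic node parameters, under diffusive and mean-field diffusive coupling. In an explicit region of coupling strengths that does not depend on the network size $N$, every two-sign pattern with a suitable minority fraction carries an exponentially stable equilibrium. This gives more than $10^{11}$ coexisting chimera states for $N=100$, and at least $e^{0.41N}$ for large $N$. At strong coupling we obtain a sharp stability criterion, with exact thresholds for destabilization by higher-order interactions. We also construct exponentially many chimeras at a pairwise coupling below 11. Finally, we show that mean-field higher-order interactions generate exponentially many stable time-periodic chimeras. All stability statements hold in the full phase space of the finite network.

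## I. INTRODUCTION

Identical oscillators in identical surroundings can divide into a synchronized and a desynchronized population [1]. Simulation alone cannot decide whether such a chimera state is permanent, since chimeras in finite networks may be very long transients [2]. The same question arises for higher-order interactions, which can promote chimeras or induce them on their own [3].

Following work on star networks [4], Bhindwar, Poolamanna, Patil and Meena [5] simulated wheels of Rössler and Lorenz oscillators with both types of interaction. They found chimeras under three coupling schemes. Under diffusive coupling, higher-order interactions moved these states toward weaker pairwise coupling. Their stability analysis concerns the completely synchronized state, and they leave a theory of the emergence and robustness of the chimeras open.

Rigorous chimeras are known for phase oscillators, including coupled stars [6], and structural conditions allowing stable chimeras were given in [7]. For chaotic flows, the closest rigorous result we know is due to Josić and Wayne [8]. They proved with computer assistance that one spatially periodic equilibrium is stable in arbitrarily long Lorenz rings. Stationary chimeras ("chimera death") and oscillating amplitude chimeras were found numerically in Stuart–Landau networks [9], where Floquet computations reveal both saddles and stable examples [10]. Desynchronization at strong coupling and oscillation death have also been studied in Rössler systems [11].

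Here we prove existence, stability and abundance of stationary and periodic chimeras for the Rössler equations of [5]. Two classical ideas enter: the coding of bistable lattices by symbol sequences [12], and the damping of oscillations by frequency differences [13]. In our setting the nodes are identical, so both the bistability and the frequency differences must be created by the coupling. The main difficulty is the in-phase mode, on which diffusion exerts no direct damping. We control it uniformly in the pattern and in $N$.

Section II sets up the model and the rest states of the rim. Section III A proves the main theorem, and Sec. III B gives the sharp criterion. Sections III C–III E treat moderate coupling and oscillating chimeras. Section IV summarizes the results and their limits.

## II. METHODOLOGY

### A. Network Structure

The hub has index $0$. The $n=N-1\ge3$ peripheral nodes form a cycle, called the rim, and their indices are read cyclically. The 2-simplices are the $n$ triangles containing the hub. For pairwise and higher-order strengths $k_1,k_2\ge0$, put

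$$
h=\frac{k_1}{3}+k_2,\qquad g=\frac{k_1}{3}+\frac{k_2}{2},\qquad \kappa=h+2g=k_1+2k_2 .
$$

Then $h/2\le g\le h$ and $2h\le\kappa\le3h$. Linear many-body coupling reduces to weighted pairwise coupling [14]. For the wheel the resulting matrix $M$ is given by

$$
(Mx)_i=\kappa x_i-hx_0-g(x_{i-1}+x_{i+1}),\qquad
(Mx)_0=\kappa\Big(x_0-\frac1n\sum_{i=1}^nx_i\Big).
$$

Define weights $\pi_0=h/(h+\kappa)$ and $\pi_i=\kappa/[n(h+\kappa)]$. We write $\langle\cdot\rangle$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\pi$-weighted mean, inner product and norm, and set $\|v\|_M^2=\langle v,Mv\rangle$. The matrix $M$ is self-adjoint. Its eigenvalues are $0$, $h+\kappa$, and $\kappa-2g\cos(2\pi j/n)$ for $1\le j<n$. Hence

$$
\|v-\langle v\rangle\|\le\|v\|_M/\sqrt h. \tag{1}
$$

### B. Network Dynamics

With $\Omega_i=\omega+\varepsilon(x_i^2+y_i^2)$, the equations of [5] become

$$
\begin{aligned}
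\dot x_i&=-\Omega_iy_i-z_i+kx_i-(Mx)_i,\\
\dot y_i&=\Omega_ix_i+ay_i,\\
\dot z_i&=b+z_i(x_i-c),
\end{aligned}\tag{2}
$$

where $a=0.15$, $b=0.4$, $c=8.5$, $\omega=0.41$ and $\varepsilon=0.0026$.

Diffusive coupling has $k=0$. Mean-field diffusive coupling has $k=k_2$, because the weights in the higher-order mean field of [5] sum to two. We sum over ordered pairs in each triangle, which reproduces the dispersion relation of [5]. If that mean field were normalized to total weight one, the scheme would be the diffusive one with $k_2$ halved.

A node at rest satisfies

$$
x^2=\frac{a^2(\Omega-\omega)}{\varepsilon(\Omega^2+a^2)},\qquad y=-\frac{\Omega x}{a},\qquad z=\frac b{c-x}. \tag{3}
$$

We use the branch $\Omega>\omega+\sqrt{\omega^2+a^2}$, on which $|x|$ decreases from $\bar x=2.260\ldots$ to $0$. Thus any $x$ in $I_+=(0,\bar x)$ or $I_-=(-\bar x,0)$ determines a rest state. The equilibria of (2) on this branch solve

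$$
(Mx)_i=\chi(x_i),\qquad \chi(x)=\psi(x)+kx,\qquad \psi(x)=\Omega^2x/a-z. \tag{4}
$$

Eliminating $\delta y$ and $\delta z$ from the linearization gives the eigenvalue problem

$$
(M-k+Z(s))\xi=0,\qquad Z_i(s)=s-p_i+\frac{K_i}{s+e_i}+\zeta_i(s). \tag{5}
$$

Here $\zeta=z/(s+c-x)$ and

$$
e=a\,\frac{\Omega^2-2\omega\Omega-a^2}{\Omega^2+a^2},\qquad p=a+e,\qquad K=3\Omega^2-2\omega\Omega+p^2 .
$$

On the branch, $e$ increases with $\Omega$ from $0$ to $a$. We have $|\zeta|<0.011$ for $\operatorname{Re}s\ge0$, and

$$
0<-\psi'(x)=Z(0)\le K/e .
$$

### C. Statistical measures to classify dynamical behaviors

We adopt the classification of [5]. Two rim nodes are synchronized if $\langle|x_i-x_j|\rangle_t<\delta$; the value used in [5] is $\delta=10^{-6}$. Let $F_{\rm DP}$ be the fraction of unsynchronized pairs, and $F_{\rm DN}$ the fraction of nodes having no synchronized partner. A state is a *chimera* if $0<F_{\rm DP},F_{\rm DN}<1$. Equivalently, some pair is synchronized and some node has no partner.

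We describe the spatial pattern by a cyclic *word* $w\in\{+,-\}^n$, which lists the signs of the $x_i$. Its fraction of minus signs is denoted by $f$. Long runs will give coherent arcs, and irregular stretches will give spatially incoherent arcs.

### D. Rest states of the rim

Hold the hub at a fixed $x_0$, and put $H(x)=\kappa x-\chi(x)$. The rim equations are

$$
H(x_i)=hx_0+g(x_{i-1}+x_{i+1}). \tag{6}
$$

A uniform rim behaves like a single *leaf* attached to the hub. The leaf values $x_\pm\in I_\pm$ solve $hx-\chi(x)=hx_0$. A word is *admissible* in either of two cases:

- **(A)** Both leaf values exist. The word is then arbitrary.
- **(B)** The value $x_-$ exists, $hx_0<H(\bar x)$, and no two plus signs are adjacent. In this case $x_+$ denotes the root of $H=hx_0$ in $I_+$.

**Lemma 1.** *Let $h\ge1$ and $k\le g/10$, and let $w$ be admissible.*

1. *Equation (6) has a unique solution with $x_i\in I_{w_i}\cap[x_-,x_+]$. It is continuous in $x_0$.*
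2. *At the $j$th of $\ell$ consecutive nodes of sign $\sigma$ (with $\sigma=-$ in case B),*
$$|x_i-x_\sigma|\le(x_+-x_-)\,(0.4^{\,j}+0.4^{\,\ell+1-j}).$$
3. *The rim Jacobian $J$ generates an exponentially decaying semigroup in both the maximum norm $\|\cdot\|_\infty$ and the root-mean-square norm $\|\cdot\|_2$. The constants do not depend on $n$ or $w$.*

*Proof.* On $I_\pm$ we have $H'\ge\kappa-k\ge2.9g$, and $H(0^\pm)=\mp\infty$. Consider the box with $x_i\in[0,x_+]$ at plus sites and $x_i\in[x_-,0]$ at minus sites. On this box the right side of (6) is at least $H(x_-)$, and at plus sites it is at most $H(x_+)$. Applying the inverse branch of $H$ selected by $w_i$ therefore maps the box into itself, with Lipschitz constant $2/2.9$. This proves part 1.

Along a run, $d_i=|x_i-x_\sigma|$ obeys $2.9d_i\le d_{i-1}+d_{i+1}$. Since $0.4+0.4^{-1}=2.9$, the maximum principle gives part 2.

By (6), the $x_i$ lie in a compact subset of $I_+\cup I_-$ independent of $n$ and $w$. Use the quadratic form

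$$
\sum_i\theta_i\Big(\delta x_i^2+\frac{\Omega_i+2\varepsilon y_i^2}{\Omega_i+2\varepsilon x_i^2}\,\delta y_i^2+\frac{\delta z_i^2}{z_i}\Big),
$$

with either $\theta_i=1$ or $\theta_i=2^{-\operatorname{dist}(i,j)}$ for a fixed $j$. In its time derivative the terms $\delta x_i\delta y_i$ and $\delta x_i\delta z_i$ cancel. The $\delta y$ and $\delta z$ terms are damped at rates $e_i$ and $c-x_i$. Half of the remaining part is at most

$$
-(\kappa-k-2a-2.13g)\sum_i\theta_i\delta x_i^2\le-0.4\sum_i\theta_i\delta x_i^2 .
$$

The first choice of weights gives decay in $\|\cdot\|_2$. The second has $\sum_i\theta_i\le3$ for every $j$, and gives decay in $\|\cdot\|_\infty$. ∎

## III. RESULTS

Throughout, "stable" means locally exponentially stable for the full system (2), and orbitally so for periodic solutions. Every stable state below therefore has an open basin of attraction.

### A. Chimera states in wheel networks of arbitrary size

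**Theorem 1.** *Consider diffusive coupling, or mean-field diffusive coupling with $k_2\le0.05$. Let $w$ be a word of any length with*

$$
\frac{10^4}{k_1/3+k_2}\le f\le\frac16 . \tag{7}
$$

*Then (2) has a stable equilibrium with $x_0>0$ and $\operatorname{sign}x_i=w_i$.*

*Suppose also that $w$ contains 32 consecutive plus signs, and that its minus signs are isolated except for exactly one run of three. Then the equilibrium is a chimera whenever $10^{-6}\le\delta<0.05f^{5/12}h^{-1/4}$.*

Condition (7) involves the couplings only through $k_1+3k_2$. Each unit of $k_2$ thus lowers the required $k_1$ by three units, and under diffusive coupling $k_1=0$ is allowed.

To count chimeras, fix 32 plus signs followed by $---+$. Place $m=\lfloor n/6\rfloor-3$ isolated minus signs on the remaining sites. This gives $\binom{n-35-m}{m}$ words. For $\delta=10^{-6}$ and $6.2\times10^4\le h\le10^{16}$, we obtain:

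- at $N=100$, at least $\binom{99}{16}>10^{18}$ stable equilibria, of which at least $\binom{51}{13}>10^{11}$ are chimeras;
- for all large $N$, at least $e^{0.41N}$ stable chimeras, by Stirling's formula.

The coherent arc may also be lengthened to any fraction of the rim below $1-2f$.

*Proof.* Put

$$
\beta=a/\sqrt\varepsilon,\qquad \Lambda=\sqrt{afh/2}>27,\qquad X=\beta\Lambda^{-1/2}<0.57 .
$$

For $\Omega\ge25$ and $k\le0.05$,

$$
\frac{|x|}{\beta\Omega^{-1/2}},\quad \frac{a|\chi|}{\beta\Omega^{3/2}},\quad \frac{\sqrt K}{\sqrt3\,\Omega}\ \in[0.99,1],\qquad e\ge0.145 . \tag{8}
$$

Indeed, by (3) the first ratio lies between $0.991$ and $1-0.2/\Omega$. The second differs from it by at most $0.001/\Omega$. The bounds on $K$ and $e$ follow directly from their formulas.

In particular, $0<|x|\le X$ implies $\Omega\ge0.98\Lambda>25$. For such $x$, the function $\chi$ has the sign of $x$ and

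$$
|\chi(x)|\le\tfrac12fhX\,(X/|x|)^3 . \tag{9}
$$

**Existence.** Let $\hat x=X-\chi(X)/h$, so that $\hat x\ge(1-f/2)X$. For $0<x_0\le\hat x$, both leaf values exist and lie in $[-X,X]$. Lemma 1 therefore solves the rim equations.

The hub residual $(Mx)_0-\chi(x_0)$ is continuous and tends to $-\infty$ as $x_0\downarrow0$. The rim mean is at most $(1-f)X$. At $x_0=\hat x$ we therefore have $(Mx)_0\ge fhX$, whereas (9) gives $\chi(\hat x)\le0.65fhX$. The residual has a zero, which gives the equilibrium.

**Frequency estimates.** From $|\chi(x_i)|\le2\kappa X\le6hX$ and (8),

$$
\Omega_i\le\hat\Omega:=5.3\,\Lambda f^{-2/3}.
$$

Let $P$ be the total weight of the positive nodes, including the hub. Then $Q=1-P\le3f/4\le1/8$. Define $W\ge0.98\Lambda$ by

$$
PW^{3/2}=\sum_{x_i>0}\pi_i\Omega_i^{3/2}.
$$

Since $\langle\chi(x)\rangle=0$, the corresponding sum over negative nodes is at least $0.99PW^{3/2}$. Hölder's inequality on each group gives

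$$
\|\Omega\|^2\ge PW^2\big[1+0.99^{4/3}(P/Q)^{1/3}\big].
$$

Hence $\|\Omega\|\ge0.93\Lambda f^{-1/6}$, and

$$
\|\Omega\|\ge1.58\,W,\qquad \hat\Omega\le5.7f^{-1/2}\|\Omega\| . \tag{10}
$$

Force balance thus makes the minority rotate substantially faster than the majority. We now show that this difference damps the in-phase mode.

**An eigenvalue identity.** Suppose that (5) holds with $\operatorname{Re}s\ge0$ and $\|\xi\|=1$. The number $s$ is not real, because for $s\ge0$ we have $Z_i(s)-k\ge2\sqrt{K_i}-3a-k>0$. Set

$$
\mu_i=\pi_i|\xi_i|^2,\qquad A_i=\frac{\mu_iK_i}{|s+e_i|^2},\qquad B_i=\frac{\mu_iz_i}{|s+c-x_i|^2}.
$$

Pair (5) with $\xi$. For any nonreal eigenvalue, the imaginary and real parts give

$$
\begin{gathered}
\sum_i(A_i+B_i)=1,\\
2\operatorname{Re}s+\|\xi\|_M^2=k+\sum_i\big[\mu_ip_i-A_ie_i-B_i(c-x_i)\big].
\end{gathered}\tag{11}
$$

The last right side is at most $0.05+0.3-0.145$, so $\|\xi\|_M\le0.46$.

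Choose the phase of $\xi$ so that $\xi=\alpha+\eta$, with a constant $\alpha\ge0$ and $\langle\eta\rangle=0$. Since $fh\ge10^4$, (1) and (10) give

$$
\|\eta\|\le0.46/\sqrt h,\qquad \alpha\ge0.999,\qquad \hat\Omega\|\eta\|\le0.027\|\Omega\| .
$$

From $\sum A_i\le1$ and $|s+e_i|\le|s+a|$, we get

$$
|s+a|\ge\|\sqrt K\xi\|\ge0.99\sqrt3\cdot0.972\,\|\Omega\| .
$$

Therefore

$$
|s|\ge1.66\|\Omega\|\ge2.62\,W>69. \tag{12}
$$

**Stability.** Let $v_i=\max(x_i,0)$ and $S=\beta PW^{-1/2}$. The off-diagonal entries of $M$ are nonpositive, so $\|v\|_M^2\le\langle v,Mx\rangle$. By (4), (8) and the power-mean inequality,

$$
\langle v\rangle\ge0.99S,\qquad \|v\|_M\le\beta\sqrt{PW/a}\le2.77\,SW .
$$

Pair (5) with $v$ and divide by $s$. Using $|p_i+k-\zeta_i|\le0.37$ and $|s+e_i|\ge|s|$, we obtain

$$
\alpha\langle v\rangle\le|\langle v,\eta\rangle|+\frac{0.46\|v\|_M}{|s|}+\frac{\langle Kv,|\xi|\rangle}{|s|^2}+\frac{0.37\|v\|}{|s|}.
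$$

We bound the four terms in order.

1. By (1), the first is at most $0.46\|v\|_M/h$. Since $W/h\le\hat\Omega/h<0.0082$, this is at most $0.011S$.
2. By (12), the second is at most $0.49S$.
3. At positive nodes $Kv\le3\beta\Omega^{3/2}$. The third is therefore at most
$$3\beta\big(PW^{3/2}+\hat\Omega\|\eta\|\sqrt{PW}\big)/|s|^2\le(0.438+0.020)S.$$
4. Since $\|v\|\le\langle v\rangle+\|v\|_M/\sqrt h$, the fourth is at most $0.006\langle v\rangle+0.002S$.

Together they give $0.993\langle v\rangle\le0.961S$, which contradicts $\langle v\rangle\ge0.99S$. All eigenvalues thus have negative real part.

**Classification.** By Lemma 1, the two middle nodes of the 32-node plus run lie below $x_+$ and within $2X(0.4^{16}+0.4^{17})<10^{-6}$ of it. They are synchronized.

Let $j$ be the center of the run of three minus signs, and put $x_{\min}=\min_i|x_i|$. For an isolated minus node $i$, Eq. (6) gives $H(x_i)-H(x_j)\ge4gx_{\min}$. For the two ends of the run it gives

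$$
H(x_{j\pm1})-H(x_j)+g(x_{j\pm1}-x_j)=g(x_{j\pm2}-x_{j\mp1})\ge2gx_{\min}.
$$

Now $\hat\Omega^2\le2.11hf^{-1/3}$. Hence $x_{\min}\ge2.4f^{1/12}h^{-1/4}$, and between the values in question

$$
H'+g\le4h+3\hat\Omega^2/0.145\le47hf^{-1/3}.
$$

As $2g\ge h$, node $j$ is at distance at least $0.05f^{5/12}h^{-1/4}$ from every other minus node. Its distance from the plus nodes is at least $2x_{\min}$. It therefore has no partner. ∎

### B. Sharp stability criterion and the role of higher-order interactions

For fixed $N$, identity (11) decides the stability of mixed sign patterns at strong coupling, apart from a borderline case.

**Theorem 2.** *Fix $N$, $k$, and any of the $2^N-2$ nonconstant sign patterns on all the nodes. Let $h\to\infty$ with $M/h\to L$. The equation $Lu=u^{-3}$ has exactly one solution with these signs, where powers are taken componentwise. Put*

$$
q=u^{-4},\qquad \Gamma=\frac{3\langle q,L^+q\rangle}{\langle q\rangle},
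$$

*where $L^+$ is the pseudoinverse for the limiting weights. For large $h$, system (2) has an equilibrium $x=\beta(ah)^{-1/4}(u+o(1))$. It is stable if $a\Gamma>a+k$ and unstable if $a\Gamma<a+k$.*

*Proof.* The function $\langle u,Lu\rangle+\langle u^{-2}\rangle$ is strictly convex on the given orthant. It diverges at the boundary, and also at infinity because the signs are mixed. Its unique critical point solves $Lu=u^{-3}$. After the stated rescaling, (4) converges to this equation in $C^1$ near $u$. Since $L+3\operatorname{diag}q$ is positive definite, the implicit function theorem gives a locally unique equilibrium. At this equilibrium $K/h\to3aq$, $e\to a$ and $p\to2a$.

Call a family of eigenpairs *collective* if $\xi\to\mathbf 1$ and $s/\sqrt h\to\hat s=\pm i\sqrt{3a\langle q\rangle}$. For such a family, (5) gives

$$
M\xi/\sqrt h\to-3a(q-\langle q\rangle)/\hat s .
$$

Hence $\|\xi\|_M^2=\langle M\xi,M^+M\xi\rangle\to a\Gamma$. Since $B_i\to0$, identity (11) yields

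$$
2\operatorname{Re}s\to a+k-a\Gamma. \tag{13}
$$

A collective family exists. Substitute $\xi=\mathbf 1+\eta/\sqrt h$, with $\langle\eta\rangle=0$, and $s=\sqrt h\,\hat s$. The limit of (5) is $L\eta+\hat s+3aq/\hat s=0$. Its mean has the two simple roots above, and $L$ is invertible on vectors of mean zero. The implicit function theorem applies, and (13) proves the instability claim.

Conversely, take eigenvalues with $\operatorname{Re}s\ge0$ along a sequence $h\to\infty$. As before, they are nonreal. By (11), $\operatorname{Re}s$ and $\|\xi\|_M$ are bounded, so $\xi\to\mathbf 1$ up to a phase. The first identity in (11) then gives $|s|^2/h\to3a\langle q\rangle$. A subsequence is collective, which contradicts (13) if $a\Gamma>a+k$. ∎

As an example, let the hub have the opposite sign to the entire rim, and put $t^3=\lim h/\kappa$. Then $u_0/u_i=-t$, $q_i=1+t$ and $q_0=(1+t)/t^4$. The vector $q-\langle q\rangle$ is an eigenvector of $L$ with eigenvalue $1+t^{-3}$. Consequently,

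$$
\Gamma=\frac{3(1-t^4)^2}{t(1+t^3)^2}. \tag{14}
$$

**Diffusive coupling.** Here $t^3=(k_1/3+k_2)/(k_1+2k_2)$, so (14) decreases with $k_2/k_1$. It equals one at $k_2/k_1=0.39\ldots$ Higher-order interactions destabilize this state beyond that ratio. Theorem 3 shows that for ratios up to $0.39$ it supports exponentially many chimeras.

**Mean-field diffusive coupling.** Fix $k_2$, let $k_1\to\infty$, and take $N=4$. Then $L$ is the Laplacian of the complete graph, so (14) with $t^3=1/3$ also applies to a positive hub with rim word $++-$. The two plus rim nodes coincide by symmetry and local uniqueness. For small $\delta$ this is a chimera with $F_{\rm DP}=2/3$ and $F_{\rm DN}=1/3$, the values found for $N=4$ in [5]. It is stable below, and unstable above, the threshold

$$
k_2=a(\Gamma-1)=0.0658\ldots
$$

### C. Reduction to three nodes

When sign changes are sparse, the hub sees essentially two populations. The *reduced system* has three Rössler nodes: a hub $U_0$ and two leaves $V_\pm$. Their coupling terms are, respectively,

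$$
kx_0+\kappa[(1-f)x_++fx_--x_0],\qquad kx_\pm+h(x_0-x_\pm).
$$

Here $x_\pm$ are dynamical variables and $f\in[0,1]$ is a real parameter.

Fix the couplings and a hub value as in Lemma 1. Let $V^*_\pm\in\mathbb R^3$ be the leaf rest states, and let $U^*$ be the rim equilibrium for the word $w$. In case B we take $f=1$, omit $V_+$, and compare every rim node with $V_-$.

**Lemma 2.** *There are $C,\epsilon_0>0$ with the following property. Suppose the reduced system has a stable equilibrium or periodic orbit $\gamma$ on which $|V_\pm-V_\pm^*|<\epsilon\le\epsilon_0$. Given $\vartheta>0$, there is $\rho>0$ such that the following holds for every $n$.*

*For each admissible word with at most $\rho n$ sign changes and minus fraction within $\rho$ of $f$, the wheel has a stable orbit of the same type as $\gamma$. On this orbit,*

$$
\max_{i\ge1}|U_i-U_i^*|\le C\epsilon,\qquad \frac1n\sum_{i=1}^n|U_i-V_{w_i}|^2\le\vartheta^2,
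$$

*for two common signals $V_\pm(t)$.*

*Proof.* Adjoin to the wheel two leaves that are driven by the hub but do not act on it. Put

$$
\Phi=(U_0,V_+,V_-),\qquad T_\pm=V_\pm-V^*_\pm,\qquad D_i=U_i-U_i^*-T_{w_i}.
$$

Let $R$ be the Rössler vector field and $E$ the projection onto the $x$-axis. Subtracting the equations gives $\dot D=\mathcal G(T,D)$, where

$$
\begin{aligned}
\mathcal G_i={}&R(U_i^*+T_{w_i}+D_i)-R(U_i^*)-R(V^*_{w_i}+T_{w_i})+R(V^*_{w_i})\\
&+E\big[(k-\kappa)D_i+g(D_{i-1}+D_{i+1})+g(T_{w_{i-1}}+T_{w_{i+1}}-2T_{w_i})\big].
\end{aligned}
$$

Part 2 of Lemma 1 gives $\|U^*-V^*_w\|_2=O(\sqrt\rho)$. Hence, uniformly in $n$ and $w$,

$$
\begin{gathered}
\|\mathcal G(T,0)\|_\infty=O(|T|),\qquad \|\mathcal G(T,0)\|_2=O(\sqrt\rho),\\
\|\partial_T\mathcal G\|_2=O(\sqrt\rho+\|D\|_2),\qquad \partial_D\mathcal G=J+O(|T|+\|D\|_\infty).
\end{gathered}
$$

The last estimate holds in both operator norms. The equation for $\Phi$ differs from the reduced system by two terms. One is affine in $\Phi$ with $O(\sqrt\rho)$ coefficients. The other is linear in $D$ and bounded by $\kappa\|D\|_2$.

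Apply part 3 of Lemma 1 and variation of constants. For small $\epsilon_0$ there are $C_0,C_1,c_0>0$ such that, if $\|D(0)\|_\infty\le2C_1\epsilon$, then as long as $|T_\pm|\le\epsilon$,

$$
\begin{aligned}
\|D(t)\|_\infty&\le C_0e^{-c_0t}\|D(0)\|_\infty+C_1\epsilon,\\
\|D(t)\|_2&\le C_0e^{-c_0t}\|D(0)\|_2+O(\sqrt\rho).
\end{aligned}\tag{15}
$$

The propagator of $\partial_D\mathcal G$ obeys the same exponential bound.

Take a section transverse to $\gamma$ at a point $\Phi_*$, and let $\Pi$ be the $m$th return map of the augmented system. For an equilibrium, use the time-$m$ map. Choose $m$ so that the reduced map has derivative of norm at most $1/4$ at $\Phi_*$, and so that $C_0e^{-c_0t}<1/4$ at the return time. Consider the convex set

$$
\mathcal K=\{|\Phi-\Phi_*|+C_2\|D\|_2\le r_0,\ \ \|D\|_\infty\le2C_1\epsilon\}.
$$

By the estimates above and Gronwall's inequality, the blocks of the derivative of $\Pi$ on $\mathcal K$ have norms at most

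$$
\begin{pmatrix}1/4+o(1)&C_m\\ o(1)&1/4+o(1)\end{pmatrix}.
$$

Here $C_m$ depends on $m$, and $o(1)\to0$ as $r_0,\rho\to0$, uniformly in $n$ and $w$. Variation of the return time contributes only $o(1)$ to the lower row, because $\|\dot D\|_2=o(1)$.

Take $C_2=4C_m$. Then $\Pi$ is a $3/4$-contraction for the norm $|\Phi|+C_2\|D\|_2$. It moves $(\Phi_*,0)$ by $O(\sqrt\rho)$, and (15) preserves the bound on $\|D\|_\infty$. Choosing first $r_0$ and then $\rho$ small gives $\Pi(\mathcal K)\subset\mathcal K$. The fixed point is stable and satisfies both estimates.

The added leaves do not act on the wheel, so discarding them leaves a stable orbit of (2). If $\gamma$ is periodic, its hub is nonconstant, since otherwise the leaves would contract to rest. The hub of the nearby wheel orbit is then nonconstant too. ∎

By Markov's inequality, all but a fraction $2\vartheta/\delta$ of the rim lies within $\delta/2$ of its leaf in time average. These nodes form at most two synchronized groups. To obtain a chimera, it remains to find one node of $U^*$ at distance more than $\delta+2C\epsilon$ from all the others in $x$.

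### D. Chimera states at moderate coupling

The phenomenon does not require couplings as large as those in (7).

**Theorem 3.** *In each of the following cases there is $c_1>0$ such that, for all large $N$, the wheel has at least $e^{c_1N}$ stable stationary chimeras.*

1. *Either coupling scheme, with $\delta=10^{-6}$ and $(k_1,k_2)$ close to $(k_1^*,0)$, for a certain $k_1^*\in(10.8,10.9)$.*
2. *Diffusive coupling, with fixed $k_2/k_1\le0.39$, sufficiently large $h$, and sufficiently small $\delta$.*

*Proof.* For case 1 it suffices to treat $k_2=0$, since all the required inequalities are strict. Then $g=h$ and $\kappa=3h=k_1$.

**The reduced equilibrium.** With $f=1$ the equations are

$$
\psi(x_0)=-3\psi(x_-),\qquad h=|\psi(x_-)|/(x_0-x_-).
$$

Choose $\Omega_-=1$. Then $x_-\approx-2.2346$ and $\psi(x_-)\approx-14.935$. On $I_+$, formula (3) gives $\psi<44.6$ at $\Omega=1.88$ and $\psi>44.85$ at $\Omega=1.89$. A solution therefore exists with $1.88<\Omega_0<1.89$. It has $1.887<x_0<1.892$ and $3.61<h<3.63$.

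**Its stability.** Put $d_j=K_j-p_je_j$ and $N_j=s^2-as+d_j$. We have

$$
d_0\in[9.09,9.21],\quad d_-\in[2.205,2.207],\quad e_0\in[0.083,0.084],\quad e_-\in[0.023,0.024].
$$

The characteristic equation is $(Z_0+\kappa)(Z_-+h)=h\kappa$. Multiply it by $(s+e_0)(s+e_-)$ and write the result as $\mathcal P+\mathcal R=0$, where $\mathcal R$ collects the terms containing $\zeta_0$ or $\zeta_-$. Then

$$
\mathcal P=N_0N_-+\kappa(s+e_0)N_-+h(s+e_-)N_0=s^4+a_3s^3+a_2s^2+a_1s+a_0,
$$

with

$$
a_3\in[14.14,14.22],\quad a_2\in[10.12,10.28],\quad a_1\in[54.8,55.7],\quad a_0\in[22.7,23.2].
$$

Since $a_1a_2a_3>7800>a_1^2+a_3^2a_0$, the Routh–Hurwitz criterion places all roots of $\mathcal P$ in the open left half-plane.

For $\operatorname{Re}s\ge0$ we have $|\zeta_-|\le0.0035$ and $|\zeta_0|\le0.0092$. This gives

$$
|\mathcal R|\le(|s|+0.09)(0.013|s|^2+0.07|s|+0.06).
$$

On $s=i\nu$ with $0\le\nu\le2.1$, this bound is below $0.6$. On the same range:

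- $\operatorname{Re}\mathcal P>0.8$ for $\nu^2\le3$;
- $\operatorname{Im}\mathcal P>1.3$ for $3\le\nu^2\le3.8$;
- $\operatorname{Re}\mathcal P<-0.8$ for $3.8\le\nu^2\le4.41$.

For $\nu\ge2.1$ we have $|\operatorname{Im}\mathcal P|\ge1.5\nu^3>|\mathcal R|$. Conjugate symmetry and Rouché's theorem on large half-discs prove stability.

**The chimeras.** Case B of Lemma 1 holds, since $hx_0<7<13<H(\bar x)$. Build a word from $\lfloor\rho n/10\rfloor$ blocks, each freely chosen as $---$ or $--+$. Complete it by a long minus arc with a single occurrence of $+-+$ in its interior.

In $U^*$ we have $|\psi(x_i)|\le2\kappa\bar x<50$, so $\Omega_i<2.1$ and $1.8<|x_i|<2.27$. The two neighbors of the unique isolated minus node have values summing to more than $3.6$. For every other minus node this sum is below $0.5$. On the minus nodes $1\le\Omega_i<2.1$, so $H'<600$ there. By (6), the isolated minus node is at distance more than $0.01$ from all other rim nodes.

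Lemma 2, with $\epsilon$ and $\vartheta$ small, now gives $2^{\lfloor\rho n/10\rfloor}$ stable chimeras.

In case 2, the reduced equilibrium with $f=1$ is stable by Theorem 2 and (14). The plus leaf exists because $x_0\to0$. It does not act on the hub, and it is stable by Lemma 1. Thus case A applies. Use the same blocks, but replace $+-+$ by one run $+++$. The classification step of Theorem 1, with signs reversed, separates the center of this run by a distance depending only on the couplings. Lemma 2 completes the proof. ∎

### E. Origin of oscillating chimera states

**Theorem 4.** *Consider mean-field diffusive coupling, and fix $0<\lambda_1<\lambda_2$. Let $h$ be sufficiently large and $\lambda_1\le k_2h^{-1/4}\le\lambda_2$. For every sufficiently small $\delta$ there is $c_1>0$ such that, for all large $N$, the wheel has at least $e^{c_1N}$ stable nonconstant periodic orbits that are chimeras.*

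*Proof.* We show that the reduced system undergoes a supercritical Hopf bifurcation as $f$ increases, and then apply Lemma 2.

**Rescaling.** Put $r=h^{-1/4}$, $\lambda=rk_2$, $f=\frac43Gr^3$ and $t=r\tau$. Introduce new variables by

$$
\sqrt\varepsilon\,x_j=r^{1/4}X_j,\qquad \sqrt\varepsilon\,y_{0,+}=-\frac{r^{-1/4}}{u_{0,+}},\qquad \sqrt\varepsilon\,y_-=\frac{r^{-5/4}}{v}.
$$

In this proof let $X=(X_0+3X_+)/4$, $\Delta=X_0-X_+$ and $B=(u_0^{-3}+3u_+^{-3})/4$. Using $\kappa=3h-k_2$, we obtain

$$
\begin{aligned}
r^3\Delta'&=-4\Delta+\cdots,& r^3X_-'&=X_0-X_--v^{-3}+\cdots,\\
X'&=B+\lambda X+\tfrac\lambda4\Delta+G(X_--X_+)+\cdots,& v'&=-X_-+\cdots,\\
u_j'&=r(X_j-au_j+\cdots),& z_j'&=r(b-cz_j+\cdots).
\end{aligned}
$$

The omitted terms vanish at $r=0$. They are smooth in the variables, the parameters and $r^{1/4}$ on compact sets with $u_j,v>0$.

The first two equations have fast eigenvalues $-4$ and $-1$. Fenichel's theorem [15] gives an exponentially attracting, locally invariant manifold of any prescribed finite smoothness. At $r=0$ it is $\Delta=0$, $X_-=X-v^{-3}$. Up to errors of the same kind, the flow on it is

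$$
\begin{aligned}
X'&=B+\lambda X-Gv^{-3},& v'&=v^{-3}-X,\\
u_j'&=r(X-au_j),& z_j'&=r(b-cz_j).
\end{aligned}\tag{16}
$$

**The Hopf point.** For $G>\lambda$, system (16) has the equilibrium

$$
X=\Big(\frac{a^3}{G-\lambda}\Big)^{1/4},\qquad v^{-3}=X,\qquad u_j=\frac Xa,\qquad z_j=\frac bc .
$$

The $(X,v)$ block of the Jacobian has determinant $3(G-\lambda)v^{-4}>0$ and trace $\lambda-3a(G-\lambda)^{-1/3}$. The trace crosses zero with positive slope at

$$
G_*=\lambda+(3a/\lambda)^3 .
$$

The other five eigenvalues are of order $r$. Their leading terms follow by substituting $X=B/(G-\lambda)$ in the last two equations of (16). This gives $\delta X=-\frac{3a}4(\delta u_0+3\delta u_+)$, and hence the eigenvalues $-ar$, $-4ar$ and $-cr$ (three times), up to $o(r)$.

With the factors $r$ removed, the Jacobian is therefore invertible. The equilibrium and the transverse crossing persist for small $r>0$.

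**Supercriticality.** With $B$ frozen, the $(X,v)$ system is the Liénard equation

$$
v''+\phi(v)v'+m(v)=0,\qquad \phi=3v^{-4}-\lambda,\qquad m=B-(G-\lambda)v^{-3}.
$$

Its first Lyapunov coefficient has the sign of

$$
\phi_vm_{vv}-\phi_{vv}m_v=-36(G-\lambda)v^{-10}<0 .
$$

We must check that the slow variables do not change this sign. Let $\mathcal A,\mathcal B,\mathcal C$ be the first three derivatives of the vector field. Let $\mathbf q$ and $\mathbf p$ be the critical eigenvector and adjoint eigenvector, with $\mathcal A\mathbf q=i\nu\mathbf q$ and $\mathbf p^*\mathbf q=1$. The first Lyapunov coefficient is [16]

$$
\frac1{2\nu}\operatorname{Re}\,\mathbf p^*\Big[\mathcal C(\mathbf q,\mathbf q,\bar{\mathbf q})-2\mathcal B\big(\mathbf q,\mathcal A^{-1}\mathcal B(\mathbf q,\bar{\mathbf q})\big)+\mathcal B\big(\bar{\mathbf q},(2i\nu-\mathcal A)^{-1}\mathcal B(\mathbf q,\mathbf q)\big)\Big].
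$$

The slow rows of $\mathcal A,\mathcal B,\mathcal C$ carry a factor $r$. As $r\to0$, the slow components of $\mathbf q$ therefore vanish, $\mathbf p$ stays bounded, and the first and third terms tend to their planar values.

In $\mathcal A^{-1}\mathcal B(\mathbf q,\bar{\mathbf q})$ the factors $r$ cancel, so this vector has a finite limit. Now (16) gives

$$
X'+Gv'=B-(G-\lambda)X .
$$

This expression and the slow equations are affine in $X$ and independent of $v$. The $(X,u,z)$ components of the limit thus solve a homogeneous system, which is nonsingular by the eigenvalue computation above. They vanish, so the second term also tends to its planar value.

The coefficient is therefore negative for small $r$, uniformly for $\lambda\in[\lambda_1,\lambda_2]$. By the Hopf theorem [16], at fixed couplings the reduced system has arbitrarily small stable cycles for $f$ just above

$$
f_*=\frac43\Big(\frac{k_2}{h}+\frac{27a^3}{k_2^3}\Big)(1+o(1)). \tag{17}
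$$

**The chimeras.** At the Hopf point all $\Omega_j$ are large, $k\le g/10$, and $|x_-|/x_0\to0$ as $h\to\infty$. Case A of Lemma 1 applies. For plus nodes of $U^*$, Eq. (6) gives $\kappa x_i>hx_0-2g|x_-|$, so $x_i>x_0/4$.

Choose words made of three parts:

- a minus arc of length $\lfloor fn\rfloor$ with one isolated plus sign in its interior;
- $\lfloor\rho n/10\rfloor$ blocks, each freely chosen as $+++$ or $++-$;
- a plus arc filling the rest of the rim.

The neighbors of the isolated plus node have a negative sum. For every other plus node the sum exceeds $x_0/5$. By (6), the isolated node is separated from all others by a distance $\delta_0>0$ that depends only on the couplings.

Take $\delta<\delta_0/2$, and choose a cycle so small that $2C\epsilon<\delta_0/2$ and the signs of $U^*$ are preserved. Lemma 2 gives $2^{\lfloor\rho n/10\rfloor}$ distinct stable periodic chimeras. ∎

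## IV. CONCLUSIONS

We have proved that the modified Rössler wheel has permanent chimera states, with open basins, at coupling strengths independent of its size. Their number grows exponentially with $N$. The hub gives each rim node two rest branches, force balance gives the two groups different rotation rates, and this difference damps the in-phase mode.

Higher-order interactions act in three provable ways. They can replace pairwise coupling entirely in condition (7). They destabilize specific patterns beyond the sharp thresholds obtained from (14). Under mean-field coupling they also produce stable oscillating chimeras, with minority fraction near (17).

The results have clear limits. They do not cover Lorenz nodes or conjugate coupling. The attractors constructed are stationary or periodic, and their incoherence is spatial. The constant in (7) is not optimized, and Theorems 3 and 4 give no explicit minimal $N$. We do not estimate basin volumes or claim that these attractors are the particular states sampled in [5]. Chaotic chimeras on the wheel, and the probability of reaching a chimera from random initial data, remain open.

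## Data Availability Statement

No simulations were run and no data were produced. All numerical constants are evaluations of the displayed formulas.
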